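\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{dirichlet}{Dirichlet's Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Exact}{\mathbf{Exact}}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dimh}{\dim_{\mathrm H}}

\title{A short proof of the dimension formula for $\psi$-badly approximable points in all ambient dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle

\begin{abstract}
Let $\psi(q)=q^{-\tau}$ with $\tau>1/d$. Koivusalo, Levesley, Ward and Zhang (IMRN, 2024) proved that the $\psi$-badly approximable points in any ball of $[0,1]^d$ have Hausdorff dimension $(d+1)/(1+\tau)$. We give a short proof that uses only Dirichlet's Theorem, a count of overlapping balls and dominated convergence. Instead of building a Cantor set and estimating its dimension, we take a cover that is too efficient and find one point that it misses. The argument shows that even the points of exact approximation order $\psi$ have infinite Hausdorff measure at the critical dimension.
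\end{abstract}

\section{Introduction}\label{intro}

Fix $d\in\N$. We write $\|\cdot\|$ for the supremum norm on $\R^d$, $B(x,r)$ for an open ball in this norm, and $\lambda$ for Lebesgue measure. Given a non-increasing function $\psi:\N\to(0,\infty)$, the \textit{$\psi$-well approximable points} form the set
\[
\W_d(\psi):=\left\{x\in[0,1]^d:\left\|x-\frac pq\right\|<\frac{\psi(q)}{q}\ \text{ for infinitely many }(p,q)\in\Z^d\times\N\right\}.
\]
Such a point is \textit{$\psi$-badly approximable} if it lies in
\[
\Bad_d(\psi):=\W_d(\psi)\setminus\bigcap_{c>0}\W_d(c\psi).
\]
Beresnevich and Velani \cite{BV08} asked how large this set is in terms of Hausdorff dimension. Here we are concerned with the functions $\psi_\tau(q)=q^{-\tau}$, where $\tau>\frac1d$.

For $F\subset\R^d$ and $t>0$, Hausdorff measure and dimension are given by
\[
\cH^t(F):=\sup_{\eta>0}\ \inf\Big\{\sum_j|E_j|^t: F\subset\bigcup_jE_j,\ |E_j|<\eta\Big\},\qquad
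\dimh F:=\inf\{t:\cH^t(F)=0\},
\]
where the covers are countable and $|E|$ is the diameter of $E$. Two subsets of $\Bad_d(\psi)$ feature in the literature. For $0<C<1$ put
\[
D_d(\psi,C\psi):=\W_d(\psi)\setminus\W_d(C\psi),\qquad
\Exact_d(\psi):=\W_d(\psi)\setminus\bigcup_{0<c<1}\W_d(c\psi).
\]
The second is the set of points of \textit{exact approximation order $\psi$}. By definition,
\begin{equation}\label{chain}
\Exact_d(\psi)\subset D_d(\psi,C\psi)\subset\Bad_d(\psi)\subset\W_d(\psi).
\end{equation}

The formula $\dimh\W_d(\psi_\tau)=\frac{d+1}{1+\tau}$ goes back to Jarn\'{\i}k \cite{Jar31} and, for $d=1$, also to Besicovitch \cite{B34}. Beresnevich, Dickinson and Velani \cite{BDV01} treated differences $\W_d(\psi)\setminus\W_d(\phi)$ by comparing the Hausdorff measures of the two sets, which gives no information when $\phi$ is a constant multiple of $\psi$. For $d=1$, Bugeaud \cite{Bu03} and Bugeaud and Moreira \cite{BM11} used continued fractions to show that the four sets in \eqref{chain} have the same dimension. Fregoli \cite{Fregoli} extended this to $d\geq3$ and $\tau>1$. Koivusalo, Levesley, Ward and Zhang then proved the following.

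\begin{theorem}[{\cite[Theorem 1]{KLWZ}}]\label{main}
For every $\tau>\frac1d$ and every open ball $B\subset[0,1]^d$,
\[
\dimh\big(\Bad_d(\psi_\tau)\cap B\big)=\frac{d+1}{1+\tau}.
\]
\end{theorem}

Their proof prunes a first Cantor set with the Simplex lemma and selects a family of rationals adapted to it. It then builds a second Cantor set and a mass distribution, following the proof of the Mass Transference Principle \cite{BV06}. The same construction underlies the recent work \cite{HSW} on products.

Other proofs are known. Independently of \cite{KLWZ}, Bandi and de Saxc\'e \cite{BdS} found the dimension of $\Exact_d(\psi)$ for all non-increasing $\psi(q)=o(q^{-1/d})$, by a Cantor construction guided by orbits in the space of lattices. They also noted that the dimension of $\Bad_d(\psi)$ follows from the variational principle of Das, Fishman, Simmons and Urba\'nski \cite{DFSU}, which is itself a deep theorem; see also Schleischitz \cite{Sch}. The closest work to ours is that of He, Li and Wang \cite{HLW}, who treat exact approximation of matrices, with inhomogeneous shifts, by elementary counting. For vectors they use prime denominators, separate estimates for several ranges of competing denominators, a Cantor set of well-separated cubes and the mass distribution principle.

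The purpose of this note is to give a simpler proof of Theorem~\ref{main}. It needs no separation of rational points, no covering lemma and no Cantor set, and one estimate handles all competing denominators. What the argument proves is the following stronger statement.

\begin{theorem}\label{exact}
Let $\tau>\frac1d$ and $s=\frac{d+1}{1+\tau}$. For every open ball $B\subset[0,1]^d$,
\[
\cH^s\big(\Exact_d(\psi_\tau)\cap B\big)=\infty.
\]
\end{theorem}

\begin{remark}
It follows that $D_d(\psi_\tau,C\psi_\tau)\cap B$ has dimension $s$ for every $0<C<1$. This contains \cite[Theorem 2]{KLWZ}, where $C$ is a small constant depending on $B$, $\tau$ and $d$. For $d=1$ the Hausdorff measure of $\Exact_1(\psi)$ is known; see \cite{TTWW} and the references there. For $d\geq2$ we do not know of an earlier proof of Theorem~\ref{exact} in the full range $\tau>\frac1d$.
\end{remark}

\begin{remark}
Several ingredients come from earlier work. Looking for well approximable points inside a set of positive Lebesgue measure that avoids the smaller balls is the starting point of \cite{KLWZ}. Annuli around rationals are standard in exact approximation \cite{Bu03,TTWW}. Lemma~\ref{overlap} is a form of the classical overlap estimate of Duffin and Schaeffer \cite{DS} and Gallagher \cite{Gal}, and He, Li and Wang \cite{HLW} already use a count of this kind in place of separation. Lower bounds for $\limsup$ sets that bypass Cantor sets appear in the work of Hussain and Simmons \cite{HS} and Eriksson-Bique \cite{EB}, and are related to Falconer's sets with large intersection \cite{F94}. Measures similar to our $\nu_Q$ are used in that theory by Persson and Reeve \cite{PR} and Persson \cite{P}.

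The simplification here comes from Lemma~\ref{key}. It treats the balls of a given cover and the forbidden balls around rationals as a single family of holes, and disposes of all of them by one application of dominated convergence.
\end{remark}

In \S~\ref{outline} we reduce Theorem~\ref{main} to Theorem~\ref{exact} and describe the three steps of the proof. These are carried out in \S~\ref{step1}, \S~\ref{step2} and \S~\ref{step3}.

\section{Outline of the proof of Theorem~\ref{main}}\label{outline}

From now on $\tau>\frac1d$ and $s=\frac{d+1}{1+\tau}$, so that $0<s<d$. For $q\in\N$ and $0\leq c\leq1$ let
\[
A_q(c):=\bigcup_{p\in\Z^d}B\left(\frac pq,\,cq^{-1-\tau}\right),
\]
which is empty if $c=0$. A point of $[0,1]^d$ belongs to $\W_d(c\psi_\tau)$ exactly when it lies in $A_q(c)$ for infinitely many $q$.

The set $A_q(1)\cap[0,1]^d$ is covered by $(q+1)^d$ balls of radius $q^{-1-\tau}$, and $\sum_q(q+1)^dq^{-(1+\tau)t}$ converges for $t>s$. Hence $\dimh\W_d(\psi_\tau)\leq s$. In view of \eqref{chain}, it only remains to prove Theorem~\ref{exact}.

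\medskip
\textbf{Step 1:} Around each rational we take the shell of points that it approximates at rate $\psi_\tau$ but not at rate $c\psi_\tau$. On average these shells have small overlap with each set $A_m(c)$.

\textbf{Step 2:} From a closed ball we remove sets $A_m(c_m)$ with $c_m\leq c<1$, together with any family of balls whose radii satisfy $\sum r_j^s<\infty$. We show that if what is left has positive Lebesgue measure, then it meets $A_q(1)$ in positive measure for infinitely many $q$.

\textbf{Step 3:} If Theorem~\ref{exact} failed, such a family of balls would cover $\Exact_d(\psi_\tau)\cap B$ and have small total volume. Repeating Step 2 produces a point of this set outside the cover.

\medskip
We will twice use the bound
\begin{equation}\label{volume}
\lambda\left\{x\in[0,1]^d:\|qx-p\|\leq\eta\text{ for some }p\in\Z^d\right\}\leq(2\eta)^d\qquad(q\in\N,\ \eta>0),
\end{equation}
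which holds because $x\mapsto qx$ preserves Lebesgue measure on $\R^d/\Z^d$.

\section{Step 1: Overlaps of shells and balls}\label{step1}

Fix $0\leq c<1$. A rational point $v$ has \textit{denominator} $q$ if $v=p/q$ with $\gcd(p_1,\dots,p_d,q)=1$. Its \textit{shell} is
\[
S_v:=B\left(v,q^{-1-\tau}\right)\setminus B\left(v,cq^{-1-\tau}\right),\qquad\text{so that}\qquad\lambda(S_v)=2^d(1-c^d)\,q^{-d(1+\tau)}.
\]
Let $V_q$ be the set of rational points of $[0,1]^d$ with denominator $q$.

\begin{lemma}\label{overlap}
For all $q,m\in\N$,
\[
\sum_{v\in V_q}\lambda\big(S_v\cap A_m(c)\big)\leq24^d(qm)^{-d\tau}.
\]
\end{lemma}

\begin{proof}
Let $r$ be the smaller and $R$ the larger of $q^{-1-\tau}$ and $m^{-1-\tau}$. We count the pairs $(p,a)$, with $p/q\in V_q$ and $a\in\Z^d$, for which $S_{p/q}$ meets $B(a/m,cm^{-1-\tau})$. For such a pair $a/m\neq p/q$, since otherwise $m\geq q$ and the ball would lie in the part removed from the shell. Therefore, with $g=\gcd(q,m)$,
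\[
h:=\frac mg\,p-\frac qg\,a\in\Z^d\qquad\text{satisfies}\qquad0<\|h\|<\frac{2qmR}{g}.
\]
For any $T>0$ there are at most $(3T)^d$ non-zero integer vectors of norm less than $T$, as there are none when $T\leq1$. So $h$ takes at most $(6qmR/g)^d$ values. Each value determines $p\in\{0,\dots,q\}^d$ modulo $q/g$, and $h$ and $p$ together determine $a$. Each value thus comes from at most $(g+1)^d\leq(2g)^d$ pairs.

Hence there are at most $(12qmR)^d$ pairs, and each contributes measure at most $(2r)^d$. Since $qmRr=(qm)^{-\tau}$, the lemma follows.
\end{proof}

\section{Step 2: Approximation inside a set of positive measure}\label{step2}

The only result we quote is the following. It is Minkowski's convex body theorem applied to the region $|q|\leq Q$, $\|qx-p\|\leq Q^{-1/d}$ of $\R^{d+1}$.

\begin{dirichlet}
For every $x\in\R^d$ and every integer $Q\geq2$ there is $(p,q)\in\Z^d\times\N$ with $q\leq Q$ and $\|qx-p\|\leq Q^{-1/d}$.
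\end{dirichlet}

If $x\in[0,1]^d$ we may take $p/q\in V_q$. Indeed, cancelling a common factor preserves both inequalities, and $\|qx-p\|<1$ forces $0\leq p_i\leq q$.

\begin{lemma}\label{key}
Let $I\subset[0,1]^d$ be a closed ball, let $(U_j)$ be open balls with radii $r_j\leq1$ and $\sum_jr_j^s<\infty$, and let $0\leq c_m\leq c<1$ for all $m\in\N$. Suppose that the compact set
\begin{equation}\label{K}
K=I\setminus\Big(\bigcup_jU_j\cup\bigcup_mA_m(c_m)\Big)
\end{equation}
has positive Lebesgue measure. Then $\lambda(K\cap A_q(1))>0$ for infinitely many $q$.
\end{lemma}

\begin{proof}
We move at least half of the Lebesgue measure of $K$ onto nearby shells, and show that almost all of it lands in $K$ again. Put $\varepsilon=2^{-d-1}\lambda(K)$ and let $Q\geq2$ be an integer. Constants implied by $\ll$ depend only on $d$, $\tau$, $c$ and $\varepsilon$.

Assign to each $x\in K$ the first rational $p/q\in V_q$, in some fixed ordering, that satisfies the conclusion of Dirichlet's Theorem. Let $X_v$ be the set of points assigned to $v$. These are disjoint Borel subsets of $K$, and
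\begin{equation}\label{close}
\|x-v\|\leq q^{-1-1/d}\qquad\text{for }v\in V_q\text{ and }x\in X_v.
\end{equation}
By \eqref{volume}, the points assigned a denominator $q\leq\varepsilon Q$ have measure at most $\varepsilon Q\cdot2^d/Q=\lambda(K)/2$. So, with $V=\bigcup_{\varepsilon Q<q\leq Q}V_q$, the measure
\[
\nu_Q(E):=\sum_{v\in V}\lambda(X_v)\,\frac{\lambda(E\cap S_v)}{\lambda(S_v)}
\]
has total mass at least $\lambda(K)/2$.

Let $\rho=2(\varepsilon Q)^{-1-1/d}$. By \eqref{close} and $\tau>\frac1d$, for $v\in V$ every point of $X_v$ is at distance less than $\rho$ from every point of $S_v$. Only shells that meet $E$ contribute to $\nu_Q(E)$, and so
\begin{equation}\label{move}
\nu_Q(E)\leq\lambda\{x\in K:\dist(x,E)<\rho\}\cdot\max_{v\in V}\frac{\lambda(E\cap S_v)}{\lambda(S_v)}.
\end{equation}
Call the sets $\R^d\setminus I$, $U_j$ and $A_m(c_m)$ the \textit{holes}. Their union is $\R^d\setminus K$. We make three estimates.

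\medskip
(a) \textit{For each fixed hole $H$, $\nu_Q(H)\to0$ as $Q\to\infty$.} Since $\rho\to0$, \eqref{move} gives $\limsup_Q\nu_Q(H)\leq\lambda(K\cap\overline H)$. This is zero, because $H$ is disjoint from $K$ and its boundary is Lebesgue null.

\medskip
(b) \textit{For all $j$ and $Q$, $\nu_Q(U_j)\ll r_j^s$.} We have $\lambda(S_v)\gg Q^{-d(1+\tau)}$ for $v\in V$, and $\min\{1,t^d\}\leq t^s$ for $t>0$. So \eqref{move} gives
\[
\nu_Q(U_j)\ll(r_j+\rho)^d\min\left\{1,(r_jQ^{1+\tau})^d\right\}\ll r_j^d+\rho^d(r_jQ^{1+\tau})^s\ll r_j^s,
\]
where the last step uses $\rho^d\ll Q^{-(d+1)}=Q^{-(1+\tau)s}$.

\medskip
(c) \textit{For all $m$ and $Q$, $\nu_Q(A_m(c_m))\ll m^{-d\tau}$.} For $v\in V_q$, \eqref{close} gives $\lambda(X_v)\leq2^dq^{-d-1}$, and hence $\lambda(X_v)/\lambda(S_v)\ll q^{d\tau-1}$. As $A_m(c_m)\subset A_m(c)$, Lemma~\ref{overlap} yields
\[
\nu_Q(A_m(c_m))\ll\sum_{\varepsilon Q<q\leq Q}q^{d\tau-1}(qm)^{-d\tau}\leq\varepsilon^{-1}m^{-d\tau}.
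\]

The bounds in (b) and (c) are summable and do not depend on $Q$. By (a) and dominated convergence for series,
\[
\nu_Q(\R^d\setminus K)\leq\sum_{\text{holes }H}\nu_Q(H)\longrightarrow0\qquad\text{as }Q\to\infty.
\]
The total mass of $\nu_Q$ is at least $\lambda(K)/2$, so $\nu_Q(K)>0$ for all large $Q$. For each such $Q$ there are $q>\varepsilon Q$ and $v\in V_q$ with $\lambda(K\cap S_v)>0$. Since $S_v\subset A_q(1)$, this proves the lemma.
\end{proof}

\section{Step 3: A point outside the cover}\label{step3}

\begin{proof}[Proof of Theorem~\ref{exact}]
Suppose that $F=\Exact_d(\psi_\tau)\cap B$ has $\cH^s(F)<\infty$, and fix a closed ball $I_1\subset B$ of positive radius. There is $M<\infty$ such that, for every $0<\eta<1$, the set $F$ can be covered by open balls $U_j$ with radii $r_j\leq\eta$ and $\sum_jr_j^s\leq M$. Their total volume is at most $2^dM\eta^{d-s}$. Since $s<d$, we can fix such a cover for which
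\[
K_1:=I_1\setminus\bigcup_jU_j
\]
has positive Lebesgue measure.

We construct sets $K_1\supset K_2\supset\cdots$ of positive measure, where $K_n$ has the form \eqref{K} with a closed ball $I_n$, the same balls $U_j$, and all $c_m\leq1-\frac1n$. The set $K_1$ qualifies, with $c_m=0$.

Given $K_n$, Lemma~\ref{key} provides $q_n>n$ with $\lambda(K_n\cap A_{q_n}(1))>0$. The open set $A_{q_n}(1)\cap\operatorname{int}I_n$ is a countable union of closed balls, so one of these balls, $I_{n+1}$, satisfies $\lambda(K_n\cap I_{n+1})>0$. As $d\tau>1$, we can choose $N_n$ with $\sum_{m\geq N_n}2^dm^{-d\tau}<\lambda(K_n\cap I_{n+1})$. Then
\[
K_{n+1}:=(K_n\cap I_{n+1})\setminus\bigcup_{m\geq N_n}A_m\left(1-\tfrac1{n+1}\right)
\]
has positive measure by \eqref{volume}. It has the required form, with $c_m$ raised to $1-\frac1{n+1}$ for $m\geq N_n$.

The sets $K_n$ are nested, compact and non-empty, so they have a common point $x\in B$. This point lies in $A_{q_n}(1)$ for every $n$, so $x\in\W_d(\psi_\tau)$. For every $n$ it avoids $A_m(1-\frac1{n+1})$ for all $m\geq N_n$, so $x\notin\W_d(c\psi_\tau)$ for any $c<1$. Thus $x\in F$. But $x\in K_1$, so $x$ lies in none of the balls $U_j$ that cover $F$. This contradiction proves Theorem~\ref{exact}, and with it Theorem~\ref{main}.
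\end{proof}

\end{document}
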